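\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[UKenglish]{babel}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\sten}{\widehat{\otimes}_{\pi,s,N}}
\newcommand{\co}{\operatorname{co}}
\newcommand{\cco}{\overline{\operatorname{co}}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathcal T}
\newcommand{\eps}{\varepsilon}

\title[Diameter two properties in symmetric tensor products]{The stability problem for diameter two properties in projective symmetric tensor products}
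\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the stability problem for diameter two properties in projective symmetric tensor products of real Banach spaces. We construct a space with the symmetric strong diameter two property such that, for every $N\geq2$, the unit ball of its $N$-fold projective symmetric tensor product has slices of arbitrarily small diameter. On the other hand, we prove that the strong diameter two property does pass to all these products if the space does not contain $\ell_1$, if its unit ball is slicely countably determined, or if every operator into its dual is weakly compact. With no extra hypothesis, it rules out denting points in their unit balls. We also show that the projective symmetric tensor products of an almost square space have the symmetric strong diameter two property, but need not be locally almost square.
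\end{abstract}

\maketitle

\section{Introduction}

Consider a real Banach space $X$, with unit ball $B_X$ and unit sphere $S_X$. Following \cite{aln,anp}, $X$ has
\begin{enumerate}
\item the \emph{slice diameter two property} (slice-D2P) if all slices of $B_X$ have diameter two;
\item the \emph{diameter two property} (D2P) if the same is true of all non-empty relatively weakly open subsets of $B_X$;
\item the \emph{strong diameter two property} (SD2P) if the same is true of all convex combinations of slices of $B_X$;
\item the \emph{symmetric strong diameter two property} (SSD2P) if, given slices $S_1,\ldots,S_n$ of $B_X$ and $\eps>0$, there are $x_i\in S_i$ and $y\in B_X$ with $\|y\|>1-\eps$ and $x_i\pm y\in S_i$ for all $i$.
\end{enumerate}
Each of these properties implies the previous one. The SSD2P is in turn implied by almost squareness \cite{all}: $X$ is \emph{almost square} (ASQ) if, given $x_1,\ldots,x_n\in S_X$, there is a sequence $(y_k)$ in $B_X$ with $\|y_k\|\to1$ and $\|x_i\pm y_k\|\to1$ for all $i$. If this is only required for $n=1$, then $X$ is \emph{locally almost square} (LASQ).

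The SD2P \cite{blrtenso}, almost squareness \cite[Theorem 2.1]{rz} and the SSD2P \cite{lan} all pass from two spaces to their projective tensor product. For the projective symmetric tensor products $\sten X$, the known results need specific structure on $X$. Acosta and Becerra Guerrero \cite{ab} obtained the D2P from an infinite-dimensional centralizer, and Becerra Guerrero, L\'opez-P\'erez and Rueda Zoca \cite{blr} obtained the SD2P from almost squareness. Rueda Zoca \cite[Theorem 2.7 and Corollary 2.8]{rz} extended both results by means of the \emph{sequential SD2P}, a form of the SSD2P which is witnessed by sequences equivalent to the $c_0$ basis. Later work concerns diametral properties. Mart\'in and Rueda Zoca \cite{mr} and Dantas, Mart\'in and Perreau \cite{dmp} proved that the weak operator Daugavet property passes to $\sten X$, and $C(K)$ spaces are studied further in \cite{gmr}. In the non-symmetric setting, Hamad \cite{ham} has shown that the Daugavet property is not stable. Whether any of the diameter two properties passes from $X$ to $\sten X$ in general is recorded as open in \cite{rz} and in the introduction of \cite{rr}. The same question for almost squareness is \cite[Question 4.3]{blr}.

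We answer these questions in the negative for every $N\geq2$. In Theorem~\ref{counter} we construct a space $X$ with the SSD2P such that the unit ball of $\sten X$ has slices of arbitrarily small diameter. So the strongest of the properties (1)--(4) in $X$ does not yield even the weakest one in $\sten X$. The same space answers a question of \cite{dmp} on Bourgain's lemma for the weak polynomial topology. In Theorem~\ref{asq} we prove that $\sten c_0$ is not LASQ, and we improve the conclusion of \cite[Theorem 3.3]{blr} from the SD2P to the SSD2P.

The hypothesis of Rueda Zoca's theorem therefore cannot be weakened to the SD2P in general. Our main positive result, Theorem~\ref{positive}, shows that it can be in three large classes: spaces not containing $\ell_1$, spaces with a slicely countably determined unit ball, and spaces $X$ for which every operator from $X$ to $X^*$ is weakly compact. No $c_0$ sequences are needed. For an arbitrary space with the SD2P, Theorem~\ref{denting} shows that the unit ball of $\sten X$ has no denting points, so the small slices of Theorem~\ref{counter} can never shrink to a point. In Section~\ref{applications} we give applications, and we show that both positive theorems fail if the SD2P is replaced by the D2P.

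\textbf{Notation:} Scalars are real unless otherwise stated, and results of \cite{rz} are numbered as in its arXiv version of September 2018. A \emph{slice} of $B_X$ is a non-empty set $\{x\in B_X:\phi(x)>\alpha\}$ with $\phi\in X^*$ and $\alpha\in\mathbb R$. A \emph{denting point} of $B_X$ is a point which lies in slices of arbitrarily small diameter. The ball $B_X$ is \emph{slicely countably determined} (SCD) if there is a sequence of slices such that every slice of $B_X$ contains one of them \cite[Proposition 2.2]{akmms}. We write $(e_n)$ for the unit vectors of a sequence space.

Bourgain's lemma \cite[Lemma II.1]{ggms} says that every non-empty relatively weakly open subset of $B_X$ contains a convex combination of slices. It gives the following standard reformulation of the SD2P.
\begin{equation}\label{sd2p}
\parbox{0.85\textwidth}{Given non-empty relatively weakly open sets $W_1,\ldots,W_n\subseteq B_X$ and $\eps>0$, there is $f\in B_{X^*}$ such that every $W_i$ meets $\{f>1-\eps\}$.}
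\end{equation}
Indeed, under the SD2P the set $\frac1n\sum W_i$ contains a point of norm greater than $1-\eps/n$. For the converse, apply \eqref{sd2p} to finitely many slices and their negatives. This also shows that it is enough to check \eqref{sd2p} for slices. Thus, by the Hahn--Banach theorem, $X$ has the SD2P if and only if
$$(B_X)^n=\cco\Big\{(u_1,\ldots,u_n)\in(B_X)^n:\Big\|\sum u_i\Big\|>n-\eps\Big\}$$
for all $n$ and $\eps>0$. A closing-off argument now gives the known fact that every finite subset of a space with the SD2P lies in a separable subspace with the SD2P.

The dual of $\sten X$ is the space $\mathcal P(^NX)$ of continuous $N$-homogeneous polynomials, and
$$B_{\sten X}=\cco\{\pm x^N:x\in B_X\}$$
(see \cite{flo}). The symmetric $N$-linear form associated with $P\in\mathcal P(^NX)$ has norm at most $\frac{N^N}{N!}\|P\|$. Hence $\|x^N-y^N\|\leq c_N\|x-y\|$ for $x,y\in B_X$, where $c_N:=N^{N+1}/N!$.

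All multilinear forms are assumed to be continuous. The \emph{weak polynomial topology} is the coarsest topology making all continuous polynomials continuous. A base of neighbourhoods of $x$ in $B_X$ is formed by the sets
$$U(x,\T,\eps):=\{u\in B_X:|T(u,\ldots,u)-T(x,\ldots,x)|<\eps\text{ for all }T\in\T\},$$
where $\eps>0$ and $\T$ is a finite family of symmetric multilinear forms of arbitrary degrees.

\section{Main results}

We deal first with almost squareness.

\begin{theorem}\label{asq}
Let $N\geq2$.
\begin{enumerate}
\item If $X$ is ASQ, then $\sten X$ has the SSD2P.
\item If $\xi_n\in\sten c_0$ and $\|e_1^N\pm\xi_n\|\to1$, then $\|\xi_n\|\to0$. In particular, $\sten c_0$ is not LASQ, although $c_0$ is ASQ.
\end{enumerate}
\end{theorem}

The second assertion rests on an estimate for multilinear forms at sparse random vectors. All random variables below take finitely many values.

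\begin{lemma}\label{sparse}
Let $\omega_k(\rho)$ be the supremum of $\E|T(d,\ldots,d)|$ over all $k$-linear forms $T$ on $c_0$ with $\|T\|\leq1$ and all random vectors $d$ in $B_{c_0}$ with $\sup_i\E|d(i)|\leq\rho$. Then $\omega_k(\rho)\to0$ as $\rho\to0$, for every $k\in\mathbb N$.
\end{lemma}

\begin{proof}
Since $c_0^*=\ell_1$, we have $\omega_1(\rho)\leq\rho$. Let $k\geq2$, let $T$ and $d$ be as above, and take independent copies $d_1,\ldots,d_m$ of $d$. With coordinatewise operations, put
$$h_j:=1-\prod_{l\neq j}(1-|d_l|),\qquad \tilde d_j:=d_j-d_jh_j.$$
Then $h_j$ takes values in $B_{c_0}$, is independent of $d_j$, and satisfies $\E h_j(i)\leq m\rho$ for all $i$. Moreover $\sum_j|\tilde d_j(i)|\leq1$, because this sum is the probability that exactly one of $m$ independent events of probabilities $|d_j(i)|$ occurs.

Let $\phi_j:=T(\tilde d_j,\ldots,\tilde d_j,\cdot)\in\ell_1$. Given signs $\theta_j$, the functional $\sum_j\theta_j\phi_j$ is the average, over all choices of signs $r^s_j$, of
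$$T\Big(\sum_jr_j^1\tilde d_j,\ldots,\sum_jr_j^{k-2}\tilde d_j,\sum_j\theta_jr_j^1\cdots r_j^{k-2}\tilde d_j,\ \cdot\ \Big)$$
(no signs $r_j^s$ occur if $k=2$). So $\|\sum_j\theta_j\phi_j\|_1\leq1$. The Cauchy--Schwarz and Khintchine inequalities give
$$\sum_j|\phi_j(d_j)|\leq\sum_j\|\phi_j\|_1\leq\sqrt m\sum_i\Big(\sum_j\phi_j(i)^2\Big)^{1/2}\leq\sqrt{2m}.$$
On the other hand, multilinearity yields
$$\phi_j(d_j)=T(d_j,\ldots,d_j)+\sum_{\emptyset\neq I\subseteq\{1,\ldots,k-1\}}T_{I,d_j}(h_j,\ldots,h_j),$$
where $T_{I,d_j}$ is an $|I|$-linear form of norm at most one which depends only on $T$, $I$ and $d_j$. Conditioning on $d_j$ and averaging over $j$, we obtain
$$\omega_k(\rho)\leq\sqrt{2/m}+\sum_{r=1}^{k-1}\binom{k-1}{r}\omega_r(m\rho).$$
As $m$ is arbitrary, the lemma follows by induction on $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{asq}]
(1) Let $S_i=\{\xi\in B_{\sten X}:P_i(\xi)>\alpha_i\}$, $1\leq i\leq n$, be slices. Replacing some $S_i$ by $-S_i$, we may assume that $P_i(x_i)>\alpha_i$ for some $x_i\in S_X$. Take any $0<\delta<1$ with $P_i(x_i)>(1+\delta)^N\alpha_i$ for all $i$.

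By \cite[Theorem 2.4]{all}, for every finite-dimensional $Z\subseteq X$ and $\eta>0$ there is $y\in S_X$ such that $\|z+\lambda y\|$ lies between $(1-\eta)\max\{\|z\|,|\lambda|\}$ and $(1+\eta)\max\{\|z\|,|\lambda|\}$ for all $z\in Z$ and $\lambda\in\mathbb R$. Iterating, we get a sequence $(y_k)$ such that, for all $w\in B_{c_0}$ and all $i$,
$$(1-\delta)\|w\|\leq\Big\|\sum w(k)y_k\Big\|\leq(1+\delta)\|w\|,\qquad\Big\|x_i+\sum w(k)y_k\Big\|\leq1+\delta.$$
Polynomials on $c_0$ are weakly sequentially continuous \cite[Proposition 2.34]{din}. So, for $m$ large, the vectors $v_\theta:=\sum_{k=1}^N\theta_ky_{m+k}$, $\theta\in\{-1,1\}^N$, satisfy $(1+\delta)^{-N}(x_i+v_\theta)^N\in S_i$ for all $i$ and $\theta$. Averaging over $\theta$, define
$$\zeta_i:=\frac{\E(x_i+v_\theta)^N}{(1+\delta)^{N}},\qquad \xi:=\frac{\E[\theta_1\cdots\theta_Nv_\theta^N]}{(1+\delta)^{N}}.$$
The product $\theta_1\cdots\theta_N$ is orthogonal to all polynomials in $\theta$ of degree less than $N$. Hence
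$$\zeta_i\pm\xi=(1+\delta)^{-N}\,\E\big[(1\pm\theta_1\cdots\theta_N)(x_i+v_\theta)^N\big],$$
which is a convex combination of elements of $S_i$. Finally, extend the coordinate functionals of $y_{m+1},\ldots,y_{m+N}$ to $X$ with norm at most $(1-\delta)^{-1}$. Evaluating their product at $\xi$ gives $\|\xi\|\geq(1-\delta)^N(1+\delta)^{-N}$. This proves (1), since $\delta$ may be arbitrarily small.

(2) There are random pairs $(\sigma_n^\pm,y_n^\pm)$ in $\{-1,1\}\times B_{c_0}$ such that
$$\big\|e_1^N\pm\xi_n-\E[\sigma_n^\pm(y_n^\pm)^N]\big\|\to0.$$
Changing the sign of $y_n^\pm$ where necessary, and adjusting $\sigma_n^\pm$, we may assume that $y_n^\pm(1)\geq0$. Let $(\sigma_n,y_n)$ be one of the two pairs, chosen by an independent fair coin. Then $\E[\sigma_ny_n^N]\to e_1^N$ in norm.

Testing on the polynomial $x(1)^N$ shows that $\mathbb P(\sigma_n=-1)\to0$ and $\E|1-y_n(1)|\to0$. Testing on the norm-one polynomials $x(1)^{N-2}x(i)^2$ then shows that $\sup_{i\geq2}\E y_n(i)^2\to0$. So $d_n:=y_n-e_1$ takes values in $B_{c_0}$ and $\sup_i\E|d_n(i)|\to0$. Expanding $P(e_1+d_n)$ by the binomial formula and applying Lemma~\ref{sparse}, we get
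$$\eta_n:=\sup_{\|P\|\leq1}\E|\sigma_nP(y_n)-P(e_1)|\to0.$$
Since $\|\E[\sigma_n^+(y_n^+)^N]-e_1^N\|\leq2\eta_n$, we conclude that $\|\xi_n\|\to0$.
\end{proof}

\begin{remark}
The case $N=2$ of (2) corrects \cite[Corollary 2.5]{rz}, which states that $\widehat\otimes_{\pi,s,2}X$ is ASQ whenever $X$ is. The identity used there controls $x^2+y^2$ but not $x^2-y^2$, and $\|e_1^2-e_2^2\|=2$ in $\widehat\otimes_{\pi,s,2}c_0$. The obstruction is a real phenomenon. Over the complex field, $x^N\pm y^N$ is the average of $(x+\omega y)^N$ over the solutions of $\omega^N=\pm1$, so the argument of \cite{rz} does give stability, for every $N$.
\end{remark}

We come now to the diameter two properties themselves.

\begin{theorem}\label{counter}
There is a Banach space $X$, isomorphic to $c_0\oplus L_1[0,1]$, which has the SSD2P and such that, for every $N\geq2$, the unit ball of $\sten X$ has slices of arbitrarily small diameter.
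\end{theorem}

The small slices will come from the following lemma. Unit balls of the shape considered in it are used in the renormings of \cite{blrbig,blradv}.

\begin{lemma}\label{slices}
Let $t\in X^*$, and let $K\subseteq B_X$ be a convex set such that $t=1$ on $K$ and
$$B_X=\cco\big(K\cup-K\cup(B_X\cap\ker t)\big).$$
Let $A$ be a symmetric bilinear form on $X$ with $\|A\|\leq1$ and $A(k,k)\geq0$ for all $k\in K$. Suppose that $k_0\in K$, $0<\delta\leq\frac12$ and $\rho>0$ satisfy
$$k\in K,\ A(k,k)<8\delta\quad\Longrightarrow\quad\|k-k_0\|\leq\rho.$$
Let $N\geq2$ and $P(x):=t(x)^N-\frac18t(x)^{N-2}A(x,x)$. Then $\|P\|\leq1$, and
\begin{enumerate}
\item $\|x-k_0\|\leq\rho+4\delta$ whenever $x\in B_X$, $t(x)>0$ and $P(x)>1-\delta$;
\item $\|\xi-k_0^N\|\leq c_N(\rho+4\delta)+\frac2\delta(1-P(\xi))$ for every $\xi\in B_{\sten X}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $G:=\co(K\cup-K\cup(B_X\cap\ker t))$ is symmetric and dense in $B_X$. Let $x\in G$ with $\tau:=t(x)\geq0$, and write it as a convex combination $x=\alpha k-\beta k'+\gamma q$ with $k,k'\in K$ and $q\in B_X\cap\ker t$. Then $\tau=\alpha-\beta\leq\alpha$, so $\|x-k\|\leq2(1-\tau)$ and hence $A(x,x)\geq A(k,k)-4(1-\tau)$. Using $\tau^2\leq\tau$, we get
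$$\tau^2-\frac{A(x,x)}8\leq1-\frac{1-\tau}2-\frac{A(k,k)}8.$$
The right-hand side is positive and $0\leq\tau^{N-2}\leq1$. Therefore
\begin{equation}\label{estP}
-\frac18\leq P(x)\leq1-\frac{1-\tau}2-\frac{A(k,k)}8.
\end{equation}
By homogeneity and density, $\|P\|\leq1$. If $P(x)>1-\delta$, then \eqref{estP} gives $1-\tau<2\delta$ and $A(k,k)<8\delta$, whence $\|x-k_0\|\leq4\delta+\rho$. Assertion (1) follows by density.

It is enough to prove (2) for a convex combination $\xi=\sum\lambda_i\sigma_ix_i^N$ with $\sigma_i=\pm1$, $x_i\in G$ and $t(x_i)\geq0$. Let $J:=\{i:\sigma_iP(x_i)>1-\delta\}$. Then $\sum_{i\notin J}\lambda_i\leq(1-P(\xi))/\delta$. For $i\in J$, the first inequality of \eqref{estP} forces $\sigma_i=1$, so $\|\sigma_ix_i^N-k_0^N\|\leq c_N(\rho+4\delta)$. The triangle inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Let $\mu$ be Lebesgue measure on $[0,1]$, and fix independent sets $\Omega_n\subseteq[0,1]$ with $\mu(\Omega_n)=\frac1{n+1}$ for $n\geq1$. The divergence of $\sum\mu(\Omega_n)$ will give the SSD2P, and the convergence of $\sum\mu(\Omega_n)^2$ will give the small slices.

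Let $D:=\{u\in L_1:u\geq0,\ \int u=1\}$ and $g_n(u):=\int_{\Omega_n}u$. The space $V:=\ell_1\oplus_\infty c_0\oplus_\infty L_1$ is isomorphic to $c_0\oplus L_1$. Consider its convex subsets
\[\begin{split}
K_0&:=\{(0,w,u):w\in c_{00},\ \|w\|_\infty\leq1,\ \|u\|_1\leq1\},\\
K_j&:=\{(e_j,w,u/j):u\in D,\ w\in c_{00},\ w(n)=0\text{ for }n<j,\\
&\hspace{4.6cm}|w(n)|\leq g_n(u)\text{ for }n\geq j\}\qquad(j\geq1),
\end{split}\]
and put
$$B:=\cco\Big(K_0\cup\bigcup_{j\geq1}(K_j\cup-K_j)\Big).$$
The point $(e_j/2,0,0)$ is the midpoint of $(e_j,0,\mathbf 1/j)\in K_j$ and $(0,0,-\mathbf 1/j)\in K_0$. It follows that $\frac13B_V\subseteq B\subseteq B_V$. Let $X$ be $V$ with the equivalent norm whose unit ball is $B$. Note that $\|(0,w,u)\|=\max\{\|w\|_\infty,\|u\|_1\}$.

\emph{The space $X$ has the SSD2P.} Given a slice $S$ of $B$, let $I_S$ be the set of those $n$ for which there is no $x\in X$ with $x\pm(0,e_n,0)\in S$. We claim that
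\begin{equation}\label{summable}
\sum_{n\in I_S}\frac1{n+1}<\infty.
\end{equation}
Once this is proved, finitely many sets $I_S$ cannot cover $\mathbb N$. The SSD2P follows, since slices are convex and $\|(0,e_n,0)\|=1$.

Write $S=\{x\in B:\phi(x)>\alpha\}$ with $\phi=(a,b,h)\in\ell_\infty\oplus\ell_1\oplus L_\infty$. If $S$ contains a point $(0,w,u)\in K_0$, then it contains $(0,w\pm e_n,u)$ for all large $n$, so $I_S$ is finite. Otherwise, as $I_S=I_{-S}$, we may assume that $S$ contains a point $(e_j,w,u/j)\in K_j$ with $j\geq1$. Choose $M\geq j$ such that $w(n)=0$ for $n>M$, and let
$$\psi:=a(j)+\frac hj+\sum_{k=j}^M|b(k)|\chi_{\Omega_k}\in L_\infty.$$
Then $\int\psi u\geq\phi(e_j,w,u/j)>\alpha$. So $H:=\{\psi>\alpha+\gamma\}$ has positive measure for some $\gamma>0$. Suppose that $n>M$, $|b(n)|<\gamma$ and $\mu(H\cap\Omega_n)>0$, and define
$$v:=\frac{\chi_{H\cap\Omega_n}}{\mu(H\cap\Omega_n)}\in D,\qquad w':=\sum_{k=j}^M\sign(b(k))\,g_k(v)\,e_k.$$
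Since $g_n(v)=1$, both points $(e_j,w'\pm e_n,v/j)$ lie in $K_j$, and $\phi$ takes at them the values $\int\psi v\pm b(n)>\alpha$. Thus $n\notin I_S$. Consequently, all but finitely many elements of $I_S$ belong to $I:=\{n:\mu(H\cap\Omega_n)=0\}$. By independence,
$$0<\mu(H)\leq\prod_{n\in I}\Big(1-\frac1{n+1}\Big),$$
and \eqref{summable} follows.

\emph{There are small slices.} Fix $N\geq2$ and $j\geq2$. We apply Lemma~\ref{slices} with $K:=K_j$, $t(a,w,u):=a(j)$, $k_0:=(e_j,0,\mathbf 1/j)$ and
$$A\big((a,w,u),(a',w',u')\big):=\iint_{\bigcup_{n\geq j}\Omega_n\times\Omega_n}u(s)u'(s')\,ds\,ds'.$$
We have $\|A\|\leq1$ because $B\subseteq B_V$. For $k=(e_j,w,u/j)\in K_j$, the positivity of $u$ gives
$$A(k,k)\geq j^{-2}\sup_{n\geq j}g_n(u)^2\geq j^{-2}\|w\|_\infty^2,$$
while
$$A(k_0,k_0)\leq j^{-2}\sum_{n\geq j}(n+1)^{-2}\leq j^{-3}.$$
Take $\delta:=j^{-5/2}$. If $A(k,k)<8\delta$, then $\|w\|_\infty\leq3j^{-1/4}$, and so
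$$\|k-k_0\|\leq\max\{\|w\|_\infty,2/j\}\leq\rho:=3j^{-1/4}.$$
Let $P$ be the polynomial of Lemma~\ref{slices}. The set $\{\xi\in B_{\sten X}:P(\xi)>1-j^{-3}\}$ contains $k_0^N$, so it is a slice. Its diameter is at most
$$2c_N(3j^{-1/4}+4j^{-5/2})+4j^{-1/2},$$
which tends to $0$ as $j\to\infty$.
\end{proof}

Our next aim is to find classes of spaces in which the SD2P is enough. It is convenient to name the polynomial version of \eqref{sd2p}.

\begin{definition}\label{defpol}
A Banach space $X$ has the \emph{polynomial SD2P} if, given non-empty sets $U_1,\ldots,U_n\subseteq B_X$ which are relatively open in the weak polynomial topology and given $\eps>0$, there is $f\in B_{X^*}$ such that every $U_i$ meets $\{f>1-\eps\}$.
\end{definition}

Recall that the norm of a space $Z$ is \emph{octahedral} if and only if, given $z_1,\ldots,z_n\in S_Z$ and $\eps>0$, there is $z\in B_Z$ with $\|z_i+z\|>2-\eps$ for all $i$. Also, $Z$ has the SD2P if and only if the norm of $Z^*$ is octahedral (see \cite{blrocta,hlp}).

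\begin{proposition}\label{octa}
Let $X$ have the polynomial SD2P and let $N\in\mathbb N$. Given $P_1,\ldots,P_n\in S_{\mathcal P(^NX)}$ and $\eps>0$, there are $f,g\in B_{X^*}$ such that
$$\|P_i+f^{N-1}g\|>2-\eps\qquad(1\leq i\leq n).$$
In particular, $\mathcal P(^NX)$ is octahedral and $\sten X$ has the SD2P.
\end{proposition}

\begin{proof}
Let $0<\delta<1$, and choose signs $\sigma_i$ such that $U_i:=\{u\in B_X:\sigma_iP_i(u)>1-\delta\}$ is non-empty. There is $f\in B_{X^*}$ such that all the sets $V_i:=U_i\cap\{f>1-\delta\}$ are non-empty. Applying the hypothesis again, now to the sets $\sigma_iV_i$, we find $g\in B_{X^*}$ and $u_i\in V_i$ with $\sigma_ig(u_i)>1-\delta$. Then $\sigma_i(P_i+f^{N-1}g)(u_i)>1-\delta+(1-\delta)^N$.
\end{proof}

\begin{remark}
In \cite[Theorem 2.7]{rz} the polynomial $f^N$ appears in place of $f^{N-1}g$. For even $N$ a second functional is needed, since $\|f^N-h^N\|\leq1$ for all $f,h\in B_{X^*}$. This does not affect \cite[Corollary 2.8]{rz}. Indeed, the argument there derives from the sequential SD2P the condition of Definition~\ref{defpol} for sets which meet $S_X$, and only such sets were used above.
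\end{remark}

We can now state our main positive result.

\begin{theorem}\label{positive}
Let $X$ be a Banach space which satisfies one of the following conditions:
\begin{enumerate}
\item $B_X$ is SCD;
\item $X$ contains no isomorphic copy of $\ell_1$;
\item every bounded operator from $X$ to $X^*$ is weakly compact.
\end{enumerate}
Then $X$ has the SD2P if and only if it has the polynomial SD2P. In that case, $\sten X$ has the SD2P for every $N\in\mathbb N$.
\end{theorem}

The proof takes place in the bidual. A $k$-linear form $T$ on $X$ extends to $X^{**}$ by iterated weak-star limits along nets in $X$:
$$\bar T(z_1,\ldots,z_k):=\lim_{x_1\to z_1}\cdots\lim_{x_k\to z_k}T(x_1,\ldots,x_k).$$
We use two standard properties of this extension (see \cite{dg}).
\begin{enumerate}
\item[(a)] $\bar T$ is weak-star continuous in any given variable, provided that the preceding variables lie in $X$. In particular, it is always weak-star continuous in the first one.
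\item[(b)] If $T$ is symmetric and $x\in X$, then $\bar T(x,z_2,\ldots,z_k)=\bar T(z_2,\ldots,z_k,x)$.
\end{enumerate}
Given a finite family $\T$ of symmetric multilinear forms and $D\subseteq X^{**}$, let $E(\T,D)\subseteq X^*$ be the closed linear span of the functionals $\bar T(\cdot,z_2,\ldots,z_k)|_X$, where $T\in\T$ and $z_l\in D$.

The first lemma is a form of the averaging argument of Davie and Gamelin \cite{dg}, which was applied to the Daugavet property in \cite{dmp}. There the Daugavet property allows the points of the average to be chosen one at a time. The SD2P does not, and so we first choose them in $X^{**}$.

\begin{lemma}\label{average}
Let $x\in B_X$, $C\subseteq B_{X^{**}}$ and $\eps>0$, and let $\T$ be as above. Suppose that $x$ lies in the closure of $C$ for the topology $\sigma(X^{**},E(\T,C\cup\{x\}))$. Then there is a finite set $C_0\subseteq C$ with the following property: if $f\in X^*$ and $\alpha\in\mathbb R$ satisfy $z(f)>\alpha$ for all $z\in C_0$, then $U(x,\T,\eps)$ meets $\{f>\alpha\}$.
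\end{lemma}

\begin{proof}
Let $d$ and $L$ bound the degrees and the norms of the forms in $\T$, and take $m\geq d$ with $Ld^2/m<\eps/2$. By (a) and the hypothesis, we can choose $z_1,\ldots,z_m\in C$ successively so that
$$|\bar T(z_j-x,v_2,\ldots,v_k)|<\frac\eps{2d}$$
for every $k$-linear $T\in\T$ and all $v_2,\ldots,v_k\in\{x,z_1,\ldots,z_{j-1}\}$. Let $i_1>\cdots>i_k$ and $1\leq l\leq k$. In the expression $\bar T(z_{i_l},\ldots,z_{i_k},x,\ldots,x)$, replace the first entry by $x$ and then move it to the last place using (b). This changes the value by less than $\eps/(2d)$. After $k$ such steps we obtain
\begin{equation}\label{dg}
|\bar T(z_{i_1},\ldots,z_{i_k})-T(x,\ldots,x)|<\frac\eps2\qquad(T\in\T,\ i_1>\cdots>i_k).
\end{equation}

Put $C_0:=\{z_1,\ldots,z_m\}$, and let $f$ and $\alpha$ be as in the statement. We replace $z_m,z_{m-1},\ldots,z_1$, in this order, by points $u_m,u_{m-1},\ldots,u_1\in B_X$ with $f(u_j)>\alpha$, preserving all the inequalities \eqref{dg}. This is possible by Goldstine's theorem and (a), because when $z_j$ is replaced, every entry which precedes it in \eqref{dg} is already in $X$.

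The average $u:=\frac1m\sum u_j$ satisfies $f(u)>\alpha$. Expand $T(u,\ldots,u)$ into $m^k$ terms. Since $T$ is symmetric, \eqref{dg} applies to all terms with distinct indices. The proportion of the other terms is at most $\binom k2/m$. So $|T(u,\ldots,u)-T(x,\ldots,x)|<\eps/2+Ld^2/m<\eps$.
\end{proof}

The second lemma produces a suitable set $C$. Its first step is modelled on the construction of $L$-orthogonal elements by Godefroy and Kalton \cite{gk}.

\begin{lemma}\label{countable}
Let $X$ have the SD2P, let $x_1,\ldots,x_n\in B_X$, and put $E:=E(\T,X^{**})$. Let $(W_j)$ be a sequence of non-empty relatively weakly open subsets of $B_X$. Suppose that every slice of $B_X$ which is defined by a functional of $E$ and contains some $x_i$ also contains some $W_j$. Then, for every $\eps>0$, there is $f\in B_{X^*}$ such that every $U(x_i,\T,\eps)$ meets $\{f>1-\eps\}$.
\end{lemma}

\begin{proof}
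We choose $f_1,f_2,\ldots\in B_{X^*}$ inductively so that the relatively weakly open sets
$$W_{j,m}:=W_j\cap\bigcap_{k=j}^m\Big\{f_k>1-\frac1k\Big\}\qquad(j\leq m)$$
are non-empty. To get $f_m$, apply \eqref{sd2p} to $W_{1,m-1},\ldots,W_{m-1,m-1}$ and $W_m$. By compactness there is $z_j\in\bigcap_{m\geq j}\overline{W_{j,m}}^{\,w^*}\subseteq B_{X^{**}}$, and then $z_j(f_k)\to1$ as $k\to\infty$. Let $F\in B_{X^{***}}$ be a weak-star cluster point of $(f_k)$. The convex set
$$C:=\{z\in B_{X^{**}}:F(z)=1\}$$
contains all the $z_j$.

Each $x_i$ lies in the $\sigma(X^{**},E)$-closure of $C$. Otherwise there would be $\phi\in E$ and $\beta\in\mathbb R$ with $\sup_{z\in C}z(\phi)<\beta<\phi(x_i)$. The slice $\{u\in B_X:\phi(u)>\beta\}$ would contain some $W_j$, and so $z_j(\phi)\geq\beta$, a contradiction.

Lemma~\ref{average} now provides a finite subset of $C$ for each $x_i$. By Goldstine's theorem applied to $F$, there is $f\in B_{X^*}$ such that $z(f)>1-\eps$ for every $z$ in the union of these finite sets. This $f$ is as required.
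\end{proof}

\begin{proof}[Proof of Theorem \ref{positive}]
The polynomial SD2P implies \eqref{sd2p}, and the last assertion follows from Proposition~\ref{octa}. So assume that $X$ has the SD2P. Given $x_1,\ldots,x_n\in B_X$, a finite family $\T$ and $\eps>0$, we need $f\in B_{X^*}$ such that every $U(x_i,\T,\eps)$ meets $\{f>1-\eps\}$. In case (1) this is immediate from Lemma~\ref{countable}.

In the other two cases, take a separable subspace $Y$ with the SD2P which contains $x_1,\ldots,x_n$. By the Hahn--Banach theorem it is enough to solve the problem in $Y$, for the family $\T_Y$ of restricted forms. In case (2) we are done by case (1), because every bounded convex subset of a separable space not containing $\ell_1$ is SCD \cite[Theorem 2.22]{akmms}.

In case (3) we claim that $E(\T_Y,Y^{**})$ coincides with the separable space $E_0:=E(\T_Y,Y)\subseteq Y^*$. Identify $Y^{**}$ with the weak-star closure of $Y$ in $X^{**}$, and let $T\in\T$ be $k$-linear. We show, by downward induction on $l=k+1,\ldots,2$, that
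$$\bar T(\cdot,y_2,\ldots,y_{l-1},z_l,\ldots,z_k)|_Y\in E_0$$
whenever $y_2,\ldots,y_{l-1}\in Y$ and $z_l,\ldots,z_k\in Y^{**}$. This is trivial for $l=k+1$. Assume it for $l+1$, and define $R:X\to X^*$ by
$$Ry:=\bar T(\cdot,y_2,\ldots,y_{l-1},y,z_{l+1},\ldots,z_k)|_X.$$
Let $(y_\alpha)$ be a bounded net in $Y$ which converges weak-star to $z_l$. By (a), $(Ry_\alpha)$ converges weak-star to $\bar T(\cdot,y_2,\ldots,y_{l-1},z_l,\ldots,z_k)|_X$. Since $R$ is weakly compact, the convergence is weak. As $(Ry_\alpha)|_Y\in E_0$ and $E_0$ is weakly closed, the claim follows.

Finally, let $(W_j)$ enumerate the non-empty sets $\{y\in B_Y:\phi(y)>r\}$, where $r$ is rational and $\phi$ runs through a countable dense subset of $E_0$. Every slice of $B_Y$ defined by a functional of $E_0$ contains one of them, so Lemma~\ref{countable} applies in $Y$.
\end{proof}

The same two lemmas give a result for all spaces with the SD2P. By Theorem~\ref{counter}, its conclusion cannot be strengthened to a positive lower bound for the diameters of slices.

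\begin{theorem}\label{denting}
If $X$ has the SD2P, then $B_{\sten X}$ has no denting points for any $N\in\mathbb N$.
\end{theorem}

\begin{proof}
Suppose that $\xi$ is a denting point, so that $\|\xi\|=1$. Every slice contains a point $\pm x^N$ with $x\in B_X$. Replacing $\xi$ by $-\xi$ if necessary, we may therefore write $\xi=\lim x_j^N$ with $x_j\in B_X$. A functional $h\in S_{X^*}$ which norms $x_j$, for a large $j$, satisfies $h^N(\xi)\neq0$. After passing to a subsequence, $(h(x_j))$ converges to a non-zero limit. Let $R:\sten X\to X$ be the linearisation of $y\mapsto h(y)^{N-1}y$. Then
$$y=h(y)^{1-N}R(y^N)\qquad\text{whenever }h(y)\neq0.$$
Hence $(x_j)$ converges to some $x\in B_X$, with $\xi=x^N$ and $h(x)\neq0$. Now consider the sets
$$\{y\in B_X:y^N\in S,\ |h(y)-h(x)|<\eta\},$$
where $S$ is a slice containing $\xi$ and $\eta>0$. They are neighbourhoods of $x$ in the weak polynomial topology, and by the same identity they have arbitrarily small diameters. So there are $\T_n$ and $0<\eps_n<\frac12$ such that $U_n:=U(x,\T_n,\eps_n)$ has diameter less than $1/n$. This property is inherited by subspaces containing $x$, so from now on we may assume that $X$ is separable and has the SD2P.

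The closed linear span $E_0$ of $\bigcup_nE(\T_n,X)$ is separable. Hence $x$ has a countable base $(W_j)$ of open neighbourhoods in $(B_X,\sigma(X,E_0))$. We claim that every slice which contains $x$ contains some $W_j$. If not, there are $\phi\in S_{X^*}$ and $\beta<\phi(x)$ such that $x$ lies in the $\sigma(X,E_0)$-closure of $C:=\{v\in B_X:\phi(v)\leq\beta\}$. Fix $\beta<\beta'<\phi(x)$. By Lemma~\ref{average}, with $f=-\phi$ and $\alpha=-\beta'$, every $U_n$ meets $\{\phi<\beta'\}$. This is impossible when $1/n<\phi(x)-\beta'$, and the claim is proved.

We can now apply Lemma~\ref{countable} to the points $x$ and $-x$, the family $\T_1$ and the sets $\pm W_j$. It gives $f\in B_{X^*}$ such that both $U_1$ and $U(-x,\T_1,\eps_1)=-U_1$ meet $\{f>\frac12\}$. Thus $U_1$ has diameter greater than one, a contradiction.
\end{proof}

\section{Applications of the main results}\label{applications}

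We start with the consequences of the counterexamples. Theorems~\ref{asq} and~\ref{counter} give the following.

\begin{corollary}
Let $N\geq2$. None of the properties slice-D2P, D2P, SD2P, SSD2P, LASQ and ASQ passes in general from a real Banach space $X$ to $\sten X$.
\end{corollary}

By \cite[Corollary 2.8]{rz}, the space of Theorem~\ref{counter} fails the sequential SD2P. So this property is strictly stronger than the SSD2P, a point left open in \cite{rz}.

At the end of the introduction of \cite{dmp} it is asked whether Bourgain's lemma holds for the weak polynomial topology. It does not.

\begin{corollary}
There is a Banach space $X$ and a non-empty subset of $B_X$ which is relatively open in the weak polynomial topology and contains no convex combination of slices of $B_X$.
\end{corollary}

\begin{proof}
With the notation of the proof of Theorem~\ref{counter}, the set
$$\{x\in B_X:t(x)>0,\ P(x)>1-\delta\}$$
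contains $k_0$. By Lemma~\ref{slices}(1), its diameter is at most $6j^{-1/4}+8j^{-5/2}$, which is less than $2$ for large $j$. But $X$ has the SD2P.
\end{proof}

Let us now list some classes of spaces to which Theorem~\ref{positive} applies.

\begin{example}
Asplund spaces, and in particular spaces with a separable dual, do not contain $\ell_1$. So all their projective symmetric tensor products have the SD2P as soon as they do. This goes beyond the sequential SD2P. For instance, $c_0(\ell_2)\oplus_1c_0(\ell_2)$ has the SD2P \cite[Theorem 2.7]{aln}, but it fails the SSD2P because it is a non-trivial $\ell_1$-sum \cite{hlln}.
\end{example}

\begin{example}
The unit ball of a space with a $1$-unconditional basis is SCD \cite[Theorem 3.1]{kmmw}. So is every bounded convex subset of $c_0\oplus\ell_1$, by the three-space theorem of \cite{akmms}. Hence the SD2P of any equivalent norm on $c_0\oplus\ell_1$ passes to all the projective symmetric tensor products. Theorem~\ref{counter} shows that this fails for $c_0\oplus L_1$.
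\end{example}

\begin{example}
Suppose that $X$ has Pe\l czy\'nski's property (V), that is, every unconditionally converging operator defined on $X$ is weakly compact. Then $X^*$ is weakly sequentially complete \cite{pel}, so it does not contain $c_0$. Hence every operator from $X$ to $X^*$ is unconditionally converging, and thus weakly compact. Theorem~\ref{positive} therefore applies to every equivalent norm with the SD2P on a $C(K)$ space \cite{pel}, for instance on $C[0,1]$ or $\ell_\infty$.
\end{example}

As in \cite{rz}, there is a vector-valued consequence.

\begin{corollary}
Let $X$ have the SD2P and satisfy one of the conditions of Theorem~\ref{positive}. If the norm of $Y$ is octahedral, then so is the norm of the space $\mathcal P(^NX,Y)$ of $Y$-valued $N$-homogeneous polynomials, for every $N$.
\end{corollary}

\begin{proof}
We have $\mathcal P(^NX,Y)=L(\sten X,Y)$ isometrically. By \cite[Theorem 3.5]{blrtenso}, $L(Z,Y)$ is octahedral whenever $Z^*$ and $Y$ are.
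\end{proof}

Our last example shows that Theorems~\ref{positive} and~\ref{denting} have no counterpart for the D2P. Note that every space isomorphic to $c_0\oplus\ell_2$ satisfies all three conditions of Theorem~\ref{positive}.

\begin{example}
There is a space $X$ with the D2P, isomorphic to $c_0\oplus\ell_2$, such that $B_{\sten X}$ has a strongly exposed point for every $N\geq2$.
\end{example}

\begin{proof}
Let $D:=\{u\in B_{\ell_2}:u\geq0\}$ and $D_1:=D\cap S_{\ell_2}$. Take a sequence $(a_n,b_n)$ in $D_1\times D_1$ which visits every non-empty open subset infinitely often. In $V:=\mathbb R\oplus_\infty c_0\oplus_\infty\ell_2$ consider the convex sets
\[\begin{split}
K&:=\{(1,w,u):u\in D,\ w\in c_{00},\ |w(n)|\leq\min\{1,\langle u,a_n+b_n\rangle\}\text{ for all }n\},\\
K_0&:=\{(0,w,u):w\in c_{00},\ \|w\|_\infty\leq1,\ \|u\|_2\leq1\}.
\end{split}\]
Then $B:=\cco(K\cup-K\cup K_0)$ satisfies $\frac12B_V\subseteq B\subseteq B_V$. Let $X$ be $V$ with unit ball $B$.

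A non-empty relatively weakly open set $W\subseteq B$ contains a convex combination
$$p=\alpha(1,w,u)-\beta(1,w',u')+\gamma(0,w'',u'')$$
of points of $K$, $-K$ and $K_0$. Adding to $u$ and $u'$ non-negative multiples of $e_m$, with $m$ large, we may assume that $u,u'\in D_1$. Multiplying $w$ and $w'$ by a number slightly less than one, we may also assume that $(1,w,v)$ and $(1,w',v')$ lie in $K$ whenever $v,v'\in D$ are close enough to $u,u'$. Let $n\to\infty$ along a subsequence on which $(a_n,b_n)\to(u,u')$. Since $\langle a_n,a_n+b_n\rangle\geq1$ and $\langle b_n,a_n+b_n\rangle\geq1$, the points
$$p_n^\pm:=\alpha(1,w\pm e_n,a_n)-\beta(1,w'\mp e_n,b_n)+\gamma(0,w''\pm e_n,u'')$$
eventually lie in $B$. They converge weakly to $p$, and $\|p_n^+-p_n^-\|=2$. So $X$ has the D2P.

Let $t$ be the first coordinate, let $A$ be the inner product of the $\ell_2$-coordinates, and let $k_0:=(1,0,0)$. Every $k=(1,w,u)\in K$ satisfies $\|k-k_0\|\leq2\|u\|_2=2A(k,k)^{1/2}$. Hence Lemma~\ref{slices} applies for every $0<\delta\leq\frac12$, with $\rho=2\sqrt{8\delta}$ and the same polynomial $P$. Since $P(k_0)=1$, part (2) of that lemma shows that $P$ strongly exposes $k_0^N$.
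\end{proof}

\begin{remark}
Theorem~\ref{positive} and the theorem of \cite{rz} cover different spaces, since the sequential SD2P does not require any of our conditions (1)--(3). We do not have an isomorphic characterisation of the spaces on which every equivalent norm with the SD2P has the polynomial SD2P.
\end{remark}

\end{document}
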